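\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\orb}{\hat{c}}
\newcommand{\fine}{\overline{c}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
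\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric singularities via a vanishing theorem]
{A characterization of toric singularities via a vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Z$ be a projective contraction and let $(X,B)$ be a log canonical
pair with $-(K_X+B)$ nef over $Z$. Moraga and Svaldi proved Shokurov's
conjecture that the complexity of $(X,B)$ over a point of $Z$ is non-negative,
and can vanish only if the contraction is formally toric there.
We give a short proof of their theorem, including its versions for generalized
pairs and for the orbifold complexity. The proof uses no minimal model program
and no induction on the dimension, and it treats projective varieties,
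singularities and morphisms together. Its main step applies Kawamata--Viehweg
vanishing to one Koszul complex.
It also shows that complexity less than one suffices for the toric structure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $\kk$ of
characteristic zero.

A projective toric variety $X$ has exactly $\dim X+\rank\Cl(X)$ invariant prime
divisors, and their sum is a log canonical anticanonical divisor.
Shokurov~\cite{Sho00} predicted that no log Calabi--Yau pair has a larger
boundary, and that only toric varieties reach the bound. His prediction covers
morphisms and singularities too. Let $\pi\colon X\to Z$ be a projective
contraction of normal quasi-projective varieties, let $z\in Z$ be a closed
point, and put $X_z:=X\times_Z\Spec\oo_{Z,z}$. The {\em complexity} over $z$ of
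a boundary $B$ on $X$ is
\[
c_z(X/Z,B):=\dim X+\rank\Cl(X_z)-|B|,
\]
where $|B|$ adds up the coefficients of the components of $B$ that meet
$\pi^{-1}(z)$. One calls $\pi$ {\em formally toric} at $z$ if its base change
to $\Spec\widehat{\oo}_{Z,z}$ is isomorphic to the corresponding base change of
a toric morphism.

The purpose of this article is to give a short proof of the following theorem
of Moraga and Svaldi, which settled the conjecture.

\begin{introthm}[{\cite[Theorem 1]{MS21}}]\label{thm:main}
Let $(X,B)$ be a log canonical pair such that $-(K_X+B)$ is nef over a
neighborhood of $z$. Then $c_z(X/Z,B)\geq 0$. If $c_z(X/Z,B)=0$, then
\begin{enumerate}
\item $K_X+B\sim_\rr 0$ over a neighborhood of $z$, and $K_X+B\sim_\qq 0$ there
when $B$ is a $\qq$-divisor;
\item $\pi$ is formally toric at $z$; and,
\item the components of $\lfloor B\rfloor$ that meet the fiber correspond to
torus invariant divisors.
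\end{enumerate}
\end{introthm}

The statement in~\cite{MS21} uses the relative class group $\Cl(X/Z)$, and
follows from the one above by Remark~\ref{rem:global}. When $\pi$ is the
identity, the theorem recognizes toric singularities.

\begin{introthm}[{\cite[Theorem 2]{MS21}}]\label{thm:local}
A log canonical germ $x\in(X,B)$ satisfies $|B|\leq\dim X+\rank\Cl(X_x)$.
In the case of equality, $(X,\lfloor B\rfloor)$ is formally toric at $x$.
\end{introthm}

The conjecture was established in stages:
\begin{enumerate}
\item $\qq$-factorial germs are treated in~\cite[18.22]{Kol92};
\item the surface case is due to Keel and M\textsuperscript{c}Kernan in Picard
rank one~\cite{KM99}, and to Shokurov in general~\cite{Sho00};
\item Prokhorov handled a class of threefolds~\cite{Pro01}, and Yao handled log
smooth log Calabi--Yau pairs with reduced boundary~\cite{Yao13};
\item Brown, M\textsuperscript{c}Kernan, Svaldi and Zong proved the case where
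$Z$ is a point~\cite{BMSZ18}. They reach a Mori dream space by the minimal model
program and then show that its Cox ring is regular, extending an argument of
Cheltsov for Picard rank one;
\item Moraga and Svaldi~\cite{MS21} first extend~\cite{BMSZ18} to generalized
pairs and orbifold decompositions. They apply this extension to the exceptional
divisor of a plt blow-up to obtain the local case, from which they deduce the
birational case and the case of fibrations.
\end{enumerate}
More recently, Zhu~\cite{Zhu26} gave a different proof of a special case of the
local statement, concerning the reduced part of the boundary at the generic
point of a log canonical center.

Theorem~\ref{thm:main} is derived in~\cite{MS21} from a statement about
generalized pairs. That statement involves two smaller invariants, the
{\em fine complexity} $\fine_z$ and the {\em orbifold complexity} $\orb_z$,
which we recall in Definition~\ref{def:complexity}. We prove it in a stronger
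form: where~\cite{MS21} assumes $c_z=0$ in order to find the toric structure,
we only need $\orb_z<1$.

\begin{introthm}[cf.~{\cite[Theorems 3 and 8.1]{MS21}}]\label{thm:general}
Let $(X/Z,B,\mathbf M)$ be a generalized log canonical pair with
$K_X+B+\mathbf M_X\sim_{\rr,Z}0$. Then
\[
c_z(X/Z,B)\geq\fine_z(X/Z,B)\geq\orb_z(X/Z,B)\geq 0.
\]
If $\orb_z(X/Z,B)<1$, then the three numbers have a common value $c$, and after
shrinking $Z$ around $z$:
\begin{enumerate}
\item $\pi$ is the base change of a projective toric morphism
$X(\Xi)\to Z(\sigma)$ along an \'etale morphism $Z\to Z(\sigma)$; in
particular, it is formally toric at $z$;
\item each component of $\lfloor B\rfloor$ is the pull-back of an invariant
prime divisor; and,
\item with at most $\lfloor 2c\rfloor$ exceptions, the invariant prime divisors
of $X(\Xi)$ pull back to components of $B$.
\end{enumerate}
If $c=0$, then in addition:
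\begin{enumerate}
\setcounter{enumi}{3}
\item every orbifold decomposition of complexity zero adds up to $B$ on $X_z$,
so its support contains the pull-backs of all the invariant divisors; and,
\item $\mathbf M\sim_\rr 0$ as a b-divisor over a neighborhood of $z$. If
$\mathbf M$ has rational coefficients, then it is torsion there.
\end{enumerate}
\end{introthm}

As in the statements of the theorems of~\cite{MS21}, divisor classes are taken
modulo linear equivalence. We do not discuss the variant for algebraic
equivalence, which is the setting of~\cite{BMSZ18} and is mentioned in the
introduction of~\cite{MS21}. No result of either paper is used in our proof.

\section{Strategy of proof}

We keep one idea from~\cite{BMSZ18,MS21}: the toric structure should come from
the regularity of a ring of Cox type. In both papers, most of the work goes
into reaching a situation where that ring can be controlled. We study the ring
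directly, before knowing that it is Noetherian.

In Section~\ref{sec:ring}, we form the ring $R$ of sections of all integral
combinations of the components of $B$ and one ample divisor. It has a largest
proper homogeneous ideal $\mm$, whose expected height $N$ is at most
$\dim X+\rank\Cl(X_z)$. The pair $(X,B)$ lifts to the function field of $R$,
as it does for Mori dream spaces in~\cite{KO15}. Each component of $B$ gives an
element of $\mm$, so $\mm$ behaves like an ideal of log canonical threshold at
least $|B|$. For varieties of Fano type, an exact relation between this
threshold and the complexity appears in~\cite[Lemma 4.4]{Mor26}. What replaces
finite generation is the observation that the multiplier ideals attached to
finitely generated subrings of $R$ are all contained in $R$.

Section~\ref{sec:regular} is the heart of the proof. Suppose that $|B|>N-1$.
On a resolution of a finitely generated subring, we cut out a curve by $N-1$
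general elements of $\mm$ and lift sections from it using the Koszul complex.
This is modeled on the algebraic proof of Skoda's theorem, due to Lipman and to
Ein and Lazarsfeld, see~\cite[\S 9.6]{Laz04}. We find that every finite subset
of $\mm$ lies in a proper ideal of $R_\mm$ with $N$ generators. Finite
generation and regularity follow together.

In Section~\ref{sec:toric}, we read off the toric morphism from a homogeneous
regular system of parameters, by comparing completions degree by degree, as is
done in degree zero in~\cite[\S 7]{MS21}. In Section~\ref{sec:proofs}, one
weighted blow-up shows both that the complexity is non-negative and that the
components of $\lfloor B\rfloor$ can be taken among the parameters.
Subsection~\ref{subsec:orbifold} reduces the two refined complexities to the
ordinary one; it is not needed for Theorems~\ref{thm:main} and~\ref{thm:local}.

\section{Preliminaries}

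We use the terminology of~\cite{KM98}. We fix a projective morphism
$\pi\colon X\to Z$ of normal varieties with $\pi_*\oo_X=\oo_Z$, and a closed
point $z\in Z$. We may assume that $Z$ is affine and that $d:=\dim X\geq1$.
Put $A:=\oo_{Z,z}$, with maximal ideal $\mm_z$. The prime divisors of $X_z$ are
the prime divisors of $X$ that meet $\pi^{-1}(z)$. For an $\rr$-divisor $D$, we
write $|D|$ for the sum of its coefficients on $X_z$.

A {\em divisorial valuation} is a positive rational multiple of some $\ord_E$.
We write $a(v;V,\Delta)$ for the log discrepancy of such a valuation $v$ with
respect to a sub-pair $(V,\Delta)$, extended homogeneously in $v$. We often
write $E$ in place of $\ord_E$.

\subsection{Generalized pairs}
A generalized pair $(X/Z,B,\mathbf M)$ consists of an effective $\rr$-divisor
$B$ and a b-divisor $\mathbf M$ such that $K_X+B+\mathbf M_X$ is $\rr$-Cartier
and $\mathbf M$ descends, on some projective resolution $\mu\colon X'\to X$, to
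an $\rr$-divisor $M'$ that is nef over $Z$. Define $B'$ by
\[
K_{X'}+B'+M'=\mu^*(K_X+B+\mathbf M_X).
\]
The generalized pair is {\em generalized log canonical} if $(X',B')$ has
non-negative log discrepancies.

\begin{assumption}\label{assumption}
From now on, $(X/Z,B,\mathbf M)$ is generalized log canonical and
$K_X+B+\mathbf M_X\sim_{\rr,Z}0$. In particular, $-(K_{X'}+B')$ is nef over
$Z$. We choose $X'$ so that $B'$ has simple normal crossing support and, if
$\dim Z>0$, so that $\mm_z\oo_{X'}=\oo_{X'}(-F_z)$ for a divisor $F_z$.
\end{assumption}

\subsection{Complexity}
The following notions are taken from~\cite{BMSZ18,MS21}.

\begin{definition}\label{def:complexity}
An {\em orbifold decomposition} of $B$ is an expression
\[
\Sigma=\sum_P\Big(1-\frac1{n_P}\Big)P+\sum_{i=1}^r b_iB_i\leq B
\]
on $X_z$. Here $P$ runs over the prime divisors, the $n_P$ are positive
integers almost all equal to $1$, the $b_i$ are non-negative real numbers, and
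the $B_i$ are non-zero effective $\qq$-divisors with $n_P\coeff_PB_i\in\zz$.
Let $\langle\Sigma\rangle$ be the span of the $B_i$ in $\Cl(X_z)\otimes\qq$,
and put
\[
|\Sigma|:=\sum_{i=1}^r b_i,\qquad
\orb(\Sigma):=d+\dim_\qq\langle\Sigma\rangle-|\Sigma|.
\]
Then $\orb_z(X/Z,B)$ is the infimum of $\orb(\Sigma)$ over all $\Sigma$, and
$\fine_z(X/Z,B)$ is the infimum over those $\Sigma$ with $n_P=1$ for all $P$.
\end{definition}

Decomposing $B$ into prime divisors, we see that $c_z\geq\fine_z\geq\orb_z$.

\begin{remark}\label{rem:global}
The group $\Cl(X/Z):=\Cl(X)/\pi^*\mathrm{Pic}(Z)$ surjects onto $\Cl(X_z)$.
Hence the complexities defined with $\Cl(X/Z)$ are at least as large as ours,
and our results on non-negativity and on complexity zero apply to them.
Moreover, if the version of $c_z$ defined with $\Cl(X/Z)$ vanishes, then the
non-negativity of ours makes this surjection an isomorphism modulo torsion.
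In that case Theorem~\ref{thm:main}(1) holds relatively over all of $Z$.
\end{remark}

\subsection{Standard results}
Besides resolution of singularities, we need three facts from birational
geometry. Let $f\colon W\to Y$ be a projective birational morphism, with $W$
smooth and $Y$ affine.
\begin{itemize}
\item[(V)] {\em Kawamata--Viehweg vanishing}~\cite[\S 3.2]{Fuj17}. Let $\Phi$
be an $\rr$-divisor on $W$ with simple normal crossing support and coefficients
in $[0,1)$. If $D$ is Cartier and $D-(K_W+\Phi)$ is nef over $Y$, then
$H^i(W,\oo_W(D))=0$ for $i>0$.
\item[(N)] {\em The negativity lemma}~\cite[Lemma 3.39]{KM98}. If $Y$ is
normal, $-G$ is nef over $Y$, and $f_*G\geq0$, then $G\geq0$.
\item[(M)] {\em Multiplicity at most one implies canonical}~\cite[3.14.1]{Kol97}.
Explicitly, let $Y$ be smooth at a possibly non-closed point $\eta$, and let
$0\neq h\in\oo_{Y,\eta}$. Then
$\ord_E(h)\leq\operatorname{mult}_\eta(h)\,(a(E;Y,0)-1)$ for every exceptional
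prime divisor $E$ whose center contains $\eta$.
\end{itemize}
The last fact is used only in Subsection~\ref{subsec:orbifold}.

\subsection{Divisors with many components}
For a $\qq$-divisor $D$, let $H^0(D)$ be the finite $A$-module of those
$f\in\kk(X)$ for which $f=0$ or $\dv(f)+D\geq0$ on $X_z$. The next lemma is a
form of Izumi's inequality~\cite{Izu85}, proved by the usual intersection
argument.

\begin{lemma}\label{lem:izumi}
Given $D$ and $j\geq1$, every non-zero $f\in H^0(D)$ with $|\dv(f)+D|$
sufficiently large belongs to $\mm_z^jH^0(D)$.
\end{lemma}

\begin{proof}
Rounding down, we may assume that $D$ is integral. If $Z$ is a point, then
$|\dv(f)+D|$ is bounded by the degree of $D$ in a projective embedding, so there
is nothing to prove. If $\dim Z=d=1$, then $X=Z$ is a smooth curve and the claim
is clear. So let $\dim Z\geq1$ and $d\geq2$.

As $H^0(D)$ is finitely generated, there is a divisor $D'$ on $X'$ with
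$\mu_*D'=D$ and $H^0(X'_z,\oo(D'))=H^0(D)$. Let $E_l$ be the components of
$F_z$, and put $\gamma_l:=E_l\cdot H^{d-2}$ for an ample divisor $H$ on $X'$.
A prime divisor $Q\neq E_l$ satisfies $Q\cdot\gamma_l\geq1$ if it meets $E_l$,
and $Q\cdot\gamma_l=0$ otherwise. In the effective divisor $\dv(f)+D'$ on
$X'_z$, let $m_l$ be the coefficient of $E_l$, and let $\sigma_l$ be the sum of
the coefficients of all components meeting $E_l$. Then
\[
\sigma_l-m_l\leq(D'-m_lE_l)\cdot\gamma_l,
\]
so $\sigma_l\leq C(1+m_l)$ with $C$ independent of $f$. We have
$m_i\leq\sigma_l$ whenever $E_i$ meets $E_l$, and $F_z$ is connected. Therefore
\[
|\dv(f)+D|\leq\sum_l\sigma_l\leq C'\big(1+\min_l m_l\big)
\]
with $C'$ independent of $f$. Thus, for any given $k$, we have
$f\in H^0(X'_z,\mm_z^k\oo(D'))$ once $|\dv(f)+D|$ is large. Finally,
$\bigoplus_kH^0(X'_z,\mm_z^k\oo(D'))$ is a finite module over
$\bigoplus_k\mm_z^k$ because $X'_z$ is proper over $A$, see~\cite[\S 3.3]{EGA3}.
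So its $k$-th summand lies in $\mm_z^jH^0(D)$ for $k\gg0$.
\end{proof}

\section{The section ring of a decomposition}\label{sec:ring}

In this section and the next two, $\Sigma$ is a fixed orbifold decomposition of
$B$, and
\[
N:=d+\dim_\qq\langle\Sigma\rangle,\qquad\text{so that}\qquad
\orb(\Sigma)=N-|\Sigma|.
\]

\subsection{The ring and its homogeneous maximal ideal}
Let $V:=X'\times(\pp^1)^r$, with coordinates $t_1,\dots,t_r$ on the last
factors. For $w\in\zz^r$, put $B_w:=\sum_i w_iB_i$.

\begin{definition}
The {\em section ring} of $\Sigma$ is the $\zz^r$-graded $A$-algebra
\[
R:=\bigoplus_{w\in\zz^r}H^0(B_w)\,t^w\subset\kk(V).
\]
The {\em divisor} of a non-zero homogeneous element $ft^w$ is the effective
divisor $\dv(f)+B_w$ on $X_z$. We let $\mm\subset R$ be the span of the
homogeneous non-units.
\end{definition}

A homogeneous element is a unit exactly when its divisor is zero. The divisor
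of $t_i$ is $B_i$, so $t_i\in\mm$. Let $L\subset\zz^r$ be the group of those
$w$ for which $B_w$ is principal on $X_z$, and let $s$ be its rank, so that
$N=d+r-s$. Choose homogeneous units $u_1,\dots,u_s$ whose degrees form a basis
of $L$, and put $\Lambda:=\kk[u_1^{\pm1},\dots,u_s^{\pm1}]\subset R$.

\begin{lemma}\label{lem:ring}
The following statements hold.
\begin{enumerate}
\item $\mm$ is a prime ideal containing all proper homogeneous ideals, and
$R=\Lambda\oplus\mm$.
\item Each $\mm^k/\mm^{k+1}$ is a free $\Lambda$-module with a homogeneous
basis, and $\mm^kR_\mm\cap R=\mm^k$.
\item On each $R_w$, the filtration by the $\mm^k\cap R_w$ defines the
$\mm_z$-adic topology. In particular, $\bigcap_k\mm^k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\notin L$, then $R_w$ contains no unit. If $w\in L$, then $R_w=Au$ for a
monomial $u\in\Lambda$, and the non-units in it form $\mm_zu$. This gives (1).
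Every non-zero homogeneous element of $\Lambda$ is invertible, so every graded
$\Lambda$-module has a homogeneous basis. In particular, elements of
$R\setminus\mm$ act injectively on each $\mm^k/\mm^{k+1}$, and (2) follows.

For (3), clearly $\mm_z^kR_w\subset\mm^k$. Conversely, $\mm^k\cap R_w$ is
spanned by products of $k$ homogeneous non-units. The coefficients of the
divisor of such a product add up to at least $k/\max_Pn_P$. By
Lemma~\ref{lem:izumi}, $\mm^k\cap R_w\subset\mm_z^jR_w$ for $k\gg j$.
\end{proof}

\subsection{Log discrepancies}
Let $\Delta$ be the sum of the pull-back of $B'$ to $V$ and the $2r$ divisors
$\{t_i=0\}$, $\{t_i=\infty\}$. By Assumption~\ref{assumption}, $(V,\Delta)$ has
non-negative log discrepancies and $-(K_V+\Delta)$ is nef over $Z$. Let
$\alpha$ be the log discrepancy function of the sub-pair
$(V,\Delta-\sum_i b_i\dv(t_i))$. Thus
\begin{equation}\label{eq:alpha}
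\alpha(v)=a(v;V,\Delta)+\sum_ib_iv(t_i)\geq\sum_ib_iv(t_i).
\end{equation}
For a prime divisor $P$ of $X_z$, define a valuation $v_P$ of $\kk(V)$, with
values in $\frac1{n_P}\zz$, by
\[
v_P\Big(\sum_wf_wt^w\Big):=\min_w\big(\ord_P(f_w)+\coeff_PB_w\big).
\]
Let $\mathcal V$ consist of the $v_P$ and of the orders of vanishing along the
prime divisors of $\Spec\kk(X)[t_1^{\pm1},\dots,t_r^{\pm1}]$. By the definition
of $R$,
\begin{equation}\label{eq:krull}
R=\{f\in\kk(V)\mid v(f)\geq0\text{ for all }v\in\mathcal V\}.
\end{equation}

\begin{lemma}\label{lem:valuations}
The valuations $v_P$ are divisorial, and $\alpha(v_P)\leq1/n_P$. If
$f\in\kk(V)$ satisfies $v(f)+\alpha(v)>0$ for all $v\in\mathcal V$, then
$f\in R$.
\end{lemma}

\begin{proof}
The valuation $v_P$ is monomial on $V$, with weight $1$ along the pull-back of
the strict transform of $P$ and with rational weight $\coeff_PB_i\geq0$ along
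$\{t_i=0\}$. So it is divisorial. Since $\{t_i=0\}$ has coefficient one in
$\Delta$, and since $\Sigma\leq B$,
\[
\alpha(v_P)=1-\coeff_PB+\sum_ib_i\coeff_PB_i\leq\frac1{n_P}.
\]
The other members of $\mathcal V$ take integer values and have $\alpha=1$. In
both cases $v(f)>-\alpha(v)$ forces $v(f)\geq0$.
\end{proof}

\subsection{Multiplier ideals}
We call $\Sigma$ {\em big} if the fraction field of $R$ is $\kk(V)$. This holds
if some $B_i$ is an ample Cartier divisor. So any decomposition becomes big
after adding a summand $0\cdot H$, where $H$ is a non-zero effective ample
Cartier divisor on $X_z$. In this subsection we assume that $\Sigma$ is big.

\begin{definition}
A {\em model} of $R$ is a finitely generated $\kk$-subalgebra $R'\subset R$
with fraction field $\kk(V)$ that contains $\oo(Z)$, $\Lambda$ and the $t_i$.
We put $\mm':=\mm\cap R'$ and
\[
J(R'):=\{f\in\kk(V)\mid v(f)+\alpha(v)>0
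\text{ for all divisorial $v$ with $v\geq0$ on $R'$}\}.
\]
\end{definition}

The ring $R$ is the directed union of its models. Since $\dim R'=d+r$ and
$R'/\mm'=\Lambda$, the prime $\mm'$ has height $N$.

\begin{construction}\label{construction}
Let $R'$ be a model, let $Y:=\Spec R'$, and let $\fa\subset R'$ be a non-zero
ideal. Resolving the closure in $Y\times_ZV$ of the graph of
$Y\dashrightarrow V$, we get a smooth variety $W$ with a projective birational
morphism to $Y$ and a birational morphism to $V$. Put
\[
\Theta:=\sum_{E\subset W}(1-\alpha(E))E.
\]
Then $K_W+\Theta$ is the pull-back of $K_V+\Delta-\sum_i b_i\dv(t_i)$. Hence
$\alpha=a(\,\cdot\,;W,\Theta)$, and $-(K_W+\Theta)$ is nef over $Y$. We choose
$W$ so that $\Theta$ has simple normal crossing support and
$\fa\oo_W=\oo_W(-F)$ for a divisor $F$. For an integer $j\geq0$, put
\[
\LL_j:=\oo_W(-\lfloor\Theta\rfloor-jF).
\]
A rational function $f$ is a section of $\LL_j$ on an open set if and only if
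\begin{equation}\label{eq:sections}
\ord_E(f)+\alpha(E)>j\coeff_EF
\end{equation}
for all prime divisors $E$ of that open set.
\end{construction}

\begin{lemma}\label{lem:multiplier}
We have $H^i(W,\LL_j)=0$ for all $i>0$ and $j\geq0$. Moreover,
\[
0\neq H^0(W,\LL_0)=J(R')\subset R.
\]
\end{lemma}

\begin{proof}
The divisor
$-\lfloor\Theta\rfloor-jF-(K_W+\{\Theta\})=-(K_W+\Theta)-jF$ is nef over $Y$,
so (V) gives the vanishing. Since $W\to Y$ is birational and $Y$ is affine,
$H^0(W,\LL_0)\neq0$. This module contains $J(R')$ by~\eqref{eq:sections}.
Conversely, let $0\neq f\in H^0(W,\LL_0)$, and let $v\geq0$ on $R'$. Then $v$
has a center on $W$, and since $(W,\{\Theta\})$ is klt,
\[
v(f)+\alpha(v)=v\big(\dv(f)-\lfloor\Theta\rfloor\big)+a(v;W,\{\Theta\})>0.
\]
Finally, all members of $\mathcal V$ are non-negative on $R'$, so
$J(R')\subset R$ by Lemma~\ref{lem:valuations}.
\end{proof}

\section{Regularity of the section ring}\label{sec:regular}

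In this section, $\Sigma$ is big and $|\Sigma|>0$.

\subsection{Lifting sections}
The $R'$-module $J(R')$ grows with $R'$. Hence $J:=\bigcup_{R'}J(R')$ is a
non-zero ideal of $R$. As $\bigcap_k\mm^k=0$, we can fix an integer $e\geq0$ and
an element $g$ such that
\begin{equation}\label{eq:g}
J\subset\mm^e\qquad\text{and}\qquad g\in J\setminus\mm^{e+1}.
\end{equation}
The element $g$ will stand in for Nakayama's lemma, which is not yet available
for $J$.

Let $R'$ be a model large enough that $g\in R'\cap J(R')$. Let
$\fa\subset\mm'$ be an ideal that contains every $t_i$ with $b_i>0$. Apply
Construction~\ref{construction}, and then replace $Y$ by $\Spec R'_{\mm'}$ and
$W$ by its base change. By Lemma~\ref{lem:multiplier}, the $\LL_j$ have no
higher cohomology and $H^0(W,\LL_j)\subset JR_\mm$. By~\eqref{eq:alpha}, every
prime divisor $E$ of $W$ satisfies
\begin{equation}\label{eq:threshold}
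\alpha(E)\geq|\Sigma|\coeff_EF\geq0.
\end{equation}
Let $\Theta^{=1}$ be the union of those $E$ with $\alpha(E)=0$.
By~\eqref{eq:threshold}, it has no component in common with $F$.

\begin{lemma}\label{lem:lifting}
Let $0\leq q<|\Sigma|$ be an integer. Regard $x_1,\dots,x_q\in\fa R'_{\mm'}$ as
sections of $\oo_W(-F)$, and let $C\subset W$ be their zero scheme. Assume that
$C$ is disjoint from $\Theta^{=1}$, and that it is empty or of pure codimension
$q$. Then
\begin{enumerate}
\item the restriction $H^0(W,\LL_q)\to H^0(C,\LL_q|_C)$ is surjective, and its
kernel is contained in $(x_1,\dots,x_q)JR_\mm$;
\item the function $1$ is a section of $\LL_q$ on a neighborhood of $C$; and,
\item every $f\in H^0(W,\LL_q)$ with the same image as $1$ in $\LL_q|_C$ is a
unit of $R_\mm$.
\end{enumerate}
In particular, $C$ is not empty.
\end{lemma}

\begin{proof}
Since $W$ is regular, the Koszul complex
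\[
0\to\LL_0\to\LL_1^{\oplus q}\to\dots\to\LL_{q-1}^{\oplus q}
\xrightarrow{(x_1,\dots,x_q)}\LL_q\to\LL_q|_C\to0
\]
is exact. The $\LL_j$ have no higher cohomology, so it stays exact on global
sections. This proves (1).

By~\eqref{eq:threshold} and $q<|\Sigma|$, every prime divisor
$E\not\subset\Theta^{=1}$ has $\alpha(E)>q\coeff_EF$. In view
of~\eqref{eq:sections}, this proves (2). It also shows that
$g\in H^0(W,\LL_q)$: the function $g\in R'$ is regular on $W$, and for
$E\subset\Theta^{=1}$ we have $\ord_E(g)>0=\coeff_EF$ because $g\in J(R')$.

Now let $f$ be as in (3). Since $g$ is regular on $W$, the product $gf$ is a
global section of $\LL_q$, and it has the same restriction to $C$ as $g$. By (1),
\[
(1-f)g\in\mm JR_\mm\subset\mm^{e+1}R_\mm.
\]
But $g\notin\mm^{e+1}R_\mm$, by~\eqref{eq:g} and Lemma~\ref{lem:ring}(2). So
$1-f$ is not a unit of the local ring $R_\mm$, and therefore $f$ is. If $C$
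were empty, we could take $f=0$, which is absurd.
\end{proof}

\subsection{Finite generation and regularity}

\begin{proposition}\label{prop:regular}
Assume that $\Sigma$ is big and $\orb(\Sigma)<1$. Then $R_\mm=R'_{\mm'}$ for
some model $R'$, and this local ring is regular of dimension $N$.
\end{proposition}

\begin{proof}
{\it Step 1.} We show that the $\Lambda$-module $\mm/\mm^2$ has rank at most $N$.

Take any sufficiently large model $R'$, and work in the setting above with
$\fa=\mm'$ and $q=N-1<|\Sigma|$. The closed fiber of $W\to\Spec R'_{\mm'}$ is
the support of $F$. It has dimension $N-1$, and its intersection with
$\Theta^{=1}$ has dimension at most $N-2$. Let $x_1,\dots,x_N$ be general
$\kk$-linear combinations of generators of $\mm'$. They are general members of
a base point free system of sections of $\oo_W(-F)$, and every non-empty closed
subset of $W$ meets the closed fiber. Hence the zero scheme $C$ of
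$x_1,\dots,x_{N-1}$ satisfies the hypotheses of Lemma~\ref{lem:lifting}, and
$x_N$ generates $\oo_W(-F)$ near $C$.

Let $h\in\mm'$. Then $h/x_N$ is regular near $C$, so both $1$ and $h/x_N$ are
sections of $\LL_q$ there. Lift their restrictions to
$f,f'\in H^0(W,\LL_q)\subset R_\mm$. The global section $hf-x_Nf'$ of $\LL_q$
restricts to zero on $C$, so
\[
hf-x_Nf'\in(x_1,\dots,x_{N-1})R_\mm.
\]
Since $f$ is a unit of $R_\mm$, we get $\mm'R_\mm=(x_1,\dots,x_N)R_\mm$. Any
finite subset of $\mm$ lies in such an $\mm'$. So the vector space
$\mm R_\mm/\mm^2R_\mm$ has dimension at most $N$, as required.

\medskip\noindent
{\it Step 2.} We deduce that $R$ is finitely generated over $A$, and conclude.

Choose homogeneous elements $y_1,\dots,y_{N'}$, with $N'\leq N$, that give a
basis of $\mm/\mm^2$. Put $S:=\Lambda[y_1,\dots,y_{N'}]$. Then $R=S+\mm^k$ for
all $k$. By Lemma~\ref{lem:ring}(3), $R_w=S_w+\mm_zR_w$ for every $w$. Since
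$R_w$ is a finite $A$-module, Nakayama's lemma gives $R_w=AS_w$. Thus
$R_\mm=R'_{\mm'}$ for any model $R'$ containing the $y_j$. This Noetherian local
ring has dimension $N$ and embedding dimension $N'\leq N$, so it is regular.
\end{proof}

\begin{lemma}\label{lem:compare}
In the situation of Proposition~\ref{prop:regular}, let $Y:=\Spec R_\mm$, and
let $(W,\Theta)$ be obtained from Construction~\ref{construction} by base change
to $Y$. Then $G:=K_{W/Y}+\Theta$ is effective and $-G$ is nef over $Y$. Every
divisorial valuation $v$ with a center on $Y$ satisfies
\[
a(v;Y,0)=\alpha(v)+v(G)\geq\sum_ib_iv(t_i).
\]
\end{lemma}

\begin{proof}
We know that $-(K_W+\Theta)$, and hence $-G$, is nef over $Y$. Localizing the
inclusion $H^0(W,\oo_W(-\lfloor\Theta\rfloor))\subset R_\mm$ at the primes of
height one, we see that the push-forward of $\Theta$ to $Y$ is effective. So
$G\geq0$ by (N). The equality holds by the definition of $G$, and the inequality
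follows from~\eqref{eq:alpha}.
\end{proof}

\section{Toric formality}\label{sec:toric}

We now recover the morphism $\pi$ from the ring $R$.

\begin{proposition}\label{prop:toric}
Assume that all the $B_i$ are integral, that one of them is an ample Cartier
divisor $H$, and that $R_\mm$ is regular of dimension $N$. Let
$y_1,\dots,y_N\in\mm$ be homogeneous elements forming a regular system of
parameters, with divisors $T_1,\dots,T_N$. Then, after shrinking $Z$, there is a
cartesian square
\[
\xymatrix{
X\ar[r]^-{\psi}\ar[d]_{\pi} & X(\Xi)\ar[d]\\
Z\ar[r] & Z(\sigma)
}
\]
whose horizontal arrows are \'etale and whose right arrow is a projective toric
morphism. The invariant prime divisors of $X(\Xi)$ can be listed as
$\Gamma_1,\dots,\Gamma_N$, with $\psi^*\Gamma_j=T_j$.
\end{proposition}

\begin{proof}
{\it Step 1.} We compare $R$ with a polynomial ring.

Let $S:=\Lambda[\xi_1,\dots,\xi_N]$, graded by $\deg\xi_j:=\deg y_j$, and let
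$\nn:=(\xi_1,\dots,\xi_N)$. Map $S$ to $R$ by $\xi_j\mapsto y_j$. The kernel and
cokernel of $\nn^k/\nn^{k+1}\to\mm^k/\mm^{k+1}$ are graded $\Lambda$-modules,
hence free. They vanish after tensoring with the fraction field of $\Lambda$,
because the $y_j$ are regular parameters. So they are zero, and
$S/\nn^k\simeq R/\mm^k$ for all $k$.

The monomials of degree zero in the $u_l^{\pm1}$ and the $\xi_j$ are the lattice
points of a rational polyhedral cone. Hence $Z(\sigma):=\Spec S_0$ is a normal
affine toric variety, with a closed point $z_0$ defined by $\nn_0:=\nn\cap S_0$.
By Gordan's lemma, each $S_w$ is generated over $S_0$ by finitely many
monomials. It follows that the filtration by the $\nn^k\cap S_w$ defines the
$\nn_0$-adic topology on $S_w$. Taking the limit over $k$ in each degree, and
using Lemma~\ref{lem:ring}(3), we obtain isomorphisms
\[
\widehat{S_0}\simeq\widehat A,\qquad
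S_w\otimes_{S_0}\widehat{S_0}\simeq R_w\otimes_A\widehat A.
\]
By the first, $S_0\to A$ defines an \'etale morphism from a neighborhood of $z$
to $Z(\sigma)$, taking $z$ to $z_0$. By the second and faithful flatness,
$S\otimes_{S_0}A\simeq R$.

\medskip\noindent
{\it Step 2.} We construct the square and identify the invariant divisors.

Let $h\in\zz^r$ be the basis vector with $B_h=H$. The ring
$S':=\bigoplus_{m\geq0}S_{mh}$ is again spanned by the lattice points of a
rational polyhedral cone. So $X(\Xi):=\Proj S'$ is a normal toric variety with a
projective toric morphism to $Z(\sigma)$. Since $H$ is ample,
\[
X_z=\Proj\bigoplus_{m\geq0}R_{mh}=X(\Xi)\times_{Z(\sigma)}\Spec A.
\]
This isomorphism extends over a neighborhood of $z$ and gives the square.

Let $\Gamma_j\subset X(\Xi)$ be defined by the monomial prime ideal
$\xi_jS\cap S'$. Its preimage in $X_z$ is defined by the ideal
$\bigoplus_m(y_jR)_{mh}=\bigoplus_mH^0(mH-T_j)t^{mh}$, so it is the non-zero
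divisor $T_j$. As $\psi$ is \'etale, $\Gamma_j$ is an invariant prime divisor
and $\psi^*\Gamma_j=T_j$. Finally, take a point outside all the $\Gamma_j$.
Some monomial of $S'$ of positive degree that is divisible by $\xi_1\cdots\xi_N$
does not vanish there. Every monomial of $S'$ divides a power of this one in
$S'$, so the point lies in the torus. Hence there are no other invariant prime
divisors.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Complexity}

\begin{theorem}\label{thm:complexity}
Under Assumption~\ref{assumption}, $c:=c_z(X/Z,B)$ is non-negative. If $c<1$,
then conclusions (1)--(3) of Theorem~\ref{thm:general} hold. If $c=0$, then
$K_X+B\sim_\rr0$ and $M'\sim_\rr0$ over a neighborhood of $z$.
\end{theorem}

\begin{proof}
We may assume that $c<1$. Write $B=\sum_{i=1}^{r-1}b_iB_i$ on $X_z$, with
distinct prime divisors $B_i$ and $b_i>0$. Let $\Sigma$ be this decomposition
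with one more summand $0\cdot H$, where $H$ is a non-zero effective ample
Cartier divisor. Then $\Sigma$ is big and $N-|\Sigma|\leq c<1$. By
Proposition~\ref{prop:regular}, $R_\mm$ is regular of dimension $N$.

\medskip\noindent
{\it Step 1.} For $I\subset\{1,\dots,r-1\}$, let $\delta_I$ be the dimension of
the span of $\{t_i\}_{i\in I}$ in $\mm R_\mm/\mm^2R_\mm$. We prove that
\begin{equation}\label{eq:rank}
\delta_I\geq\sum_{i\in I}b_i-c.
\end{equation}

Choose regular parameters of $R_\mm$ whose first $\delta_I$ members give a basis
of this span. Let $v$ be the monomial valuation with weight $2$ on these and
weight $1$ on the others. Its log discrepancy over $\Spec R_\mm$ is
$N+\delta_I$. We have $v(t_i)\geq1$ for all $i$, and $v(t_i)\geq2$ for $i\in I$.
Lemma~\ref{lem:compare} gives $N+\delta_I\geq|\Sigma|+\sum_{i\in I}b_i$, which
implies~\eqref{eq:rank}.

\medskip\noindent
{\it Step 2.} We prove that $c\geq0$ and that (1)--(3) hold.

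We use~\eqref{eq:rank} three times. For $I=\emptyset$, it says that $c\geq0$.
For $I=\{i\mid b_i=1\}$, it gives $\delta_I>\#I-1$, so these $t_i$ are linearly
independent in $\mm R_\mm/\mm^2R_\mm$. For $I=\{1,\dots,r-1\}$, it gives
$\delta_I\geq|\Sigma|-c\geq N-2c$. So there is a homogeneous regular system of
parameters $y_1,\dots,y_N$ that includes every $t_i$ with $b_i=1$, and in which
at most $\lfloor2c\rfloor$ members are not among $t_1,\dots,t_{r-1}$. The
divisor of $t_i$ is $B_i$, so Proposition~\ref{prop:toric} yields (1)--(3).

\medskip\noindent
{\it Step 3.} From now on $c=0$. We prove that $K_X+B\sim_\rr0$ near the fiber.

The divisors $T_j$ of the $y_j$ are now $N$ distinct components of $B$. Their
sum is the \'etale pull-back of the toric boundary, so $K_X+\sum_jT_j\sim0$.
For $\lambda\in\Cl(X_z)$, put
\[
I_\lambda:=\{i<r\mid[B_i]=\lambda\},\qquad
N_\lambda:=\#\{j\mid[T_j]=\lambda\}.
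\]
The $y_j$ form a homogeneous $\Lambda$-basis of $\mm/\mm^2$, and $\Lambda$ lives
in the degrees $w\in L$. So for $i\in I_\lambda$, the class of $t_i$ is a
combination of those $y_j$ with $[T_j]=\lambda$. By~\eqref{eq:rank},
\[
\sum_{i\in I_\lambda}b_i\leq\delta_{I_\lambda}\leq N_\lambda.
\]
Summed over $\lambda$, the left side is $|\Sigma|\geq N$ and the right side is
$N$. Hence equality holds for each $\lambda$, and
$B\sim_\rr\sum_jT_j\sim-K_X$ on $X_z$.

\medskip\noindent
{\it Step 4.} We prove that $M'\sim_\rr0$ near the fiber.

Shrink $Z$ so that $K_X+B\sim_\rr0$. The divisor
\[
D:=K_{X'}+B'-\mu^*(K_X+B)\sim_{\rr,Z}-M'
\]
is $\mu$-exceptional, so it is effective by (N). It suffices to show that $D$
misses the fiber of $X'\to Z$ over $z$. Suppose that it does not. The fiber is
connected and contains no curve on which $D$ is positive, so it lies in the
support of $D$. Then $\dim Z>0$ and $D\geq\epsilon F_z$ for some
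$0<\epsilon<1$. A general linear combination $h$ of generators of the ideal of
$z$ has $\dv_{X'}(h)=F_z+Q$, where $Q$ is a general member of a base point free
system. We have
\[
\mu^*\big(K_X+B+\epsilon\dv_X(h)\big)=K_{X'}+B'+\epsilon Q-(D-\epsilon F_z).
\]
By Bertini's theorem, $(X,B+\epsilon\dv_X(h))$ is log canonical. It satisfies
Assumption~\ref{assumption} with $\mathbf M=0$, and its complexity is at most
$-\epsilon$. This contradicts Step 2, applied to that pair.
\end{proof}

\subsection{Orbifold complexity}\label{subsec:orbifold}
It remains to see that a decomposition of small complexity spans the class
group. For $Z$ a point and $n_P=1$, compare~\cite[\S 3]{BMSZ18}.

\begin{theorem}\label{thm:span}
Under Assumption~\ref{assumption}, let $\Sigma$ be an orbifold decomposition
with $\orb(\Sigma)<1$. Then $\langle\Sigma\rangle=\Cl(X_z)\otimes\qq$ and
$\orb(\Sigma)\geq c_z(X/Z,B)$.
\end{theorem}

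\begin{proof}
Let $R$ be the section ring of $\Sigma$. By hypothesis, $|\Sigma|>N-1$.

\medskip\noindent
{\it Step 1.} We show that $\Sigma$ is big.

By~\eqref{eq:krull}, $R$ is integrally closed in $\kk(V)$, so its fraction field
is algebraically closed in $\kk(V)$. If $\Sigma$ is not big, then the
transcendence degree of $R$ is therefore less than $d+r=N+s$. So the
localization of $\Lambda[t_1,\dots,t_r]\subset R$ at the prime
$(t_1,\dots,t_r)$, which is the contraction of $\mm$, has dimension at most
$N-1$. As the residue field is infinite, its maximal ideal is integral over an
ideal $(x_1,\dots,x_{N-1})$, see~\cite[\S 8.3]{HS06}.

Now consider the big decomposition $\Sigma+0\cdot H$, whose section ring
contains $R$. Take a large model of that ring, the ideal
$\fa=(t_1,\dots,t_r)$, and $q=N-1$. By integral dependence, the $x_i$ generate
the invertible sheaf $\fa\oo_W$. So their zero scheme is empty, which
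contradicts Lemma~\ref{lem:lifting}.

\medskip\noindent
{\it Step 2.} By Proposition~\ref{prop:regular}, $Y:=\Spec R_\mm$ is regular. We
show that $\alpha(E)>1$ for every exceptional prime divisor $E$ over $Y$.

Let $E_0$ be the divisor that computes the order of vanishing at the closed
point of $Y$. Take $W$ and $G$ as in Lemma~\ref{lem:compare}, with both $E$ and
$E_0$ on $W$. By~\eqref{eq:alpha},
\[
\coeff_{E_0}G=N-\alpha(E_0)\leq N-|\Sigma|<1.
\]
Adding to $G$ a small effective anti-ample divisor, we get a $\qq$-divisor
$G_1\geq G$ with $-G_1$ ample over $Y$ and $\coeff_{E_0}G_1<1$. For $m$
sufficiently divisible, a general section of $\oo_W(-mG_1)$ is a function
$h\in R_\mm$ of multiplicity less than $m$. By (M),
\[
m\big(a(E;Y,0)-\alpha(E)\big)=m\coeff_EG\leq\ord_E(h)<m\big(a(E;Y,0)-1\big),
\]
and the claim follows.

\medskip\noindent
{\it Step 3.} We show that every prime divisor $P$ of $X_z$ lies in
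$\langle\Sigma\rangle$.

The ideal $\fp:=\{f\in R\mid v_P(f)>0\}$ is homogeneous, so it lies in $\mm$.
Thus $v_P$ has center $\fp R_\mm$ on $Y$. We have $\ord_E=nv_P$ for some divisor
$E$ and some $n$ dividing $n_P$, so $\alpha(E)\leq1$ by
Lemma~\ref{lem:valuations}. By Step 2, $E$ is a divisor on $Y$. Since $Y$ is
regular, $\fp R_\mm$ is principal, and so it is generated by one of the
homogeneous elements $y$ of $\fp$. For $Q\neq P$, the valuation $v_Q$ gives a
different prime divisor of $Y$, whence $v_Q(y)=0$. So the divisor of $y$ is a
positive multiple of $P$. It is also linearly equivalent to $B_{\deg y}$, which
proves the claim.

\medskip\noindent
{\it Step 4.} We show that $|\Sigma|\leq|B|$, which completes the proof.

Put $\beta_P:=\sum_ib_in_P\coeff_PB_i$. From
\[
1\geq\coeff_PB\geq\coeff_P\Sigma=1-\frac{1-\beta_P}{n_P}
\]
we get first $\beta_P\leq1$, and then $\coeff_PB\geq\beta_P$. For each $i$, one
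of the integers $n_P\coeff_PB_i$ is positive. So
$|B|\geq\sum_P\beta_P\geq|\Sigma|$. (This computation also appears
in~\cite[\S 4]{MS21}.)
\end{proof}

\subsection{Conclusion}
Recall that a $\qq$-divisor which is $\rr$-linearly trivial is $\qq$-linearly
trivial.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We know that $c_z\geq\fine_z\geq\orb_z$, so we may assume that $\orb_z<1$. Then
Theorem~\ref{thm:span} gives $\orb_z\geq c_z$, and the three numbers agree.
Theorem~\ref{thm:complexity} gives their non-negativity, together with
(1)--(3) and (5). For (4), let $\orb(\Sigma)=0$. If $B-\Sigma$ had a component
$P$ on $X_z$, then $\Sigma+\epsilon P$ would be an orbifold decomposition for
small $\epsilon>0$. By Theorem~\ref{thm:span}, it would have the same span as
$\Sigma$, hence complexity $-\epsilon$, which is impossible. So $\Sigma$ adds up
to $B$, and the rest of (4) follows from (3).
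\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrink $Z$, and let $\mathbf M$ be the b-divisor given by the pull-backs of the
nef divisor $-(K_X+B)$. Then Assumption~\ref{assumption} holds, and
Theorem~\ref{thm:complexity} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Theorem~\ref{thm:main} to the identity of $X$, with $z=x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMSZ18}
M.~V. Brown, J.~M\textsuperscript{c}Kernan, R.~Svaldi, and H.~R. Zong.
\newblock A geometric characterization of toric varieties.
\newblock {\em Duke Math. J.}, 167(5):923--968, 2018.

\bibitem{Fuj17}
O.~Fujino.
\newblock {\em Foundations of the minimal model program}, volume~35 of {\em MSJ Memoirs}.
\newblock Mathematical Society of Japan, Tokyo, 2017.

\bibitem{EGA3}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique. III. \'Etude cohomologique
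des faisceaux coh\'erents. I.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 11, 1961.

\bibitem{HS06}
C.~Huneke and I.~Swanson.
\newblock {\em Integral closure of ideals, rings, and modules}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{Izu85}
S.~Izumi.
\newblock A measure of integrity for local analytic algebras.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 21(4):719--735, 1985.

\bibitem{KO15}
Y.~Kawamata and S.~Okawa.
\newblock Mori dream spaces of Calabi--Yau type and log canonicity of Cox rings.
\newblock {\em J. Reine Angew. Math.}, 701:195--203, 2015.

\bibitem{KM99}
S.~Keel and J.~M\textsuperscript{c}Kernan.
\newblock Rational curves on quasi-projective surfaces.
\newblock {\em Mem. Amer. Math. Soc.}, 140(669), 1999.

\bibitem{Kol97}
J.~Koll\'ar.
\newblock Singularities of pairs.
\newblock In {\em Algebraic geometry, Santa Cruz 1995}, volume~62 of
{\em Proc. Sympos. Pure Math.}, pages 221--287. Amer. Math. Soc., 1997.

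\bibitem{Kol92}
J.~Koll\'ar et~al.
\newblock {\em Flips and abundance for algebraic threefolds}.
\newblock Ast\'erisque 211, 1992.

\bibitem{KM98}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, Cambridge, 1998.

\bibitem{Laz04}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry. II}.
\newblock Springer-Verlag, Berlin, 2004.

\bibitem{Mor26}
J.~Moraga.
\newblock Optimal complements of Fano varieties.
\newblock arXiv:2612.43297.

\bibitem{MS21}
J.~Moraga and R.~Svaldi.
\newblock A geometric characterization of toric singularities.
\newblock arXiv:2108.01717, 2021.

\bibitem{Pro01}
Y.~G. Prokhorov.
\newblock On a conjecture of Shokurov: characterization of toric varieties.
\newblock {\em Tohoku Math. J. (2)}, 53(4):581--592, 2001.

\bibitem{Sho00}
V.~V. Shokurov.
\newblock Complements on surfaces.
\newblock {\em J. Math. Sci. (New York)}, 102:3876--3932, 2000.

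\bibitem{Yao13}
Y.~Yao.
\newblock {\em A criterion for toric varieties}.
\newblock PhD thesis, 2013.

\bibitem{Zhu26}
Y.~Zhu.
\newblock On quasi-Albanese morphisms for log canonical Calabi--Yau pairs II.
\newblock arXiv:2610.32782, 2026.

\end{thebibliography}

\end{document}
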